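\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}

\title{Strong Gaussian approximation of point process integrals with feedback, with applications to many-server queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Koml\'os--Major--Tusn\'ady type theorem for integrals with respect to a marked point process whose points may depend arbitrarily on the earlier marks. If the integrands have bounded variation and the point counts obey a square root law, then the centred integral can be coupled to a Gaussian process with polylogarithmic uniform error. No Markov property, smoothness or nondegeneracy of the covariance is assumed. As applications, we treat networks of ${\rm GI/GI}/n$ queues in the Halfin--Whitt regime, for all service time distributions with finite mean, and density dependent population processes with general life histories. In both cases the rate in the functional limit theorem is $n^{-1/2}$, up to a power of $\log n$.
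\end{abstract}

\section{Introduction}

A functional central limit theorem replaces a large stochastic system by a Gaussian process, or by a deterministic function of one. How much is lost in the exchange is known in two classical settings. For sums of $n$ independent variables, Koml\'os, Major and Tusn\'ady \cite{KMT} found a coupling with error of order $\log n$, against fluctuations of order $\sqrt n$. Kurtz \cite{Ku} carried this over to density dependent Markov chains, and Mandelbaum, Massey and Reiman \cite{MMR} to Markovian networks of many-server queues.

Much less is known when service times or lifetimes are not exponential. Barbour, Ross and Zheng \cite{BRZ} developed Stein's method for integrals with respect to point processes. For infinite-server queues they obtained L\'evy--Prokhorov bounds of order $n^{-1/20+\chi}$, for any $\chi>0$. In such queues the customers do not interact. With finitely many servers there is \emph{feedback}: one service time alters the instants at which later customers begin service, so the point process depends on its own marks.

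This paper gives a strong approximation, Theorem~\ref{thm:main}, that allows arbitrary feedback and has polylogarithmic error. We use it to show that a critically loaded network with order $n$ servers stays within $O(\log^5n)$ customers of its heavy traffic limit, whatever the service time distributions (Theorem~\ref{thm:queue}). We also use it to extend the Gaussian approximation of Kurtz to non-Markovian populations (Theorem~\ref{thm:pop}).

\subsection{Setup}\label{sec:setup}

Fix integers $n\ge3$ and $1\le T\le n$. All functions of time vanish on $(-\infty,0)$, and $\|f\|:=\sup_{t\le T}|f(t)|$. A \emph{response} is a right continuous function $J\colon\R\to\R^d$ whose total variation, including the jump at $0$, is at most $V$. Let $\cB$ be a finite set of \emph{types}. For $b\in\cB$, let $\pi_b$ be a probability distribution on responses, with mean $\bar J_b$.

\emph{Events} occur at times $0<\tau_1\le\tau_2\le\cdots\le\infty$, with $\tau_i\to\infty$. The $i$th event has type $b_i$ and response $J_i$. We assume that there is a filtration $(\cF_i)_{i\ge0}$, with $\cF_0$ generated by a random element of a Polish space, such that
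\begin{equation}\label{eq:adapt}
\begin{gathered}
(\tau_i,b_i)\text{ is $\cF_{i-1}$-measurable},\qquad J_i\text{ is $\cF_i$-measurable},\\
J_i\text{ has conditional law $\pi_{b_i}$ given $\cF_{i-1}$.}
\end{gathered}
\end{equation}
Thus the time and type of an event may be any function of the past. Let $N_b$ be the point process of events of type $b$, and put $N_b(t):=N_b(0,t]$. The process to be approximated is
\begin{equation}\label{eq:Y}
Y(t):=\sum_{i\ge1}\bigl\{J_i(t-\tau_i)-\bar J_{b_i}(t-\tau_i)\bigr\},\qquad 0\le t\le T.
\end{equation}

Let $\mu_b\colon[0,T]\to[\mu_*,\mu^*]\subset(0,\infty)$ be measurable functions; $n\mu_b$ is the nominal rate of events of type $b$. The approximating process $Z$ is centred Gaussian, with
\begin{equation}\label{eq:cov}
\E[Z(s)Z(t)^\top]=\sum_{b\in\cB}\int_0^T\operatorname{Cov}_{\pi_b}\bigl(J(s-u),J(t-u)\bigr)\,\mu_b(u)\,du.
\end{equation}
The event times enter our bound only through the event
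\begin{equation}\label{eq:EB}
\cE_B:=\Bigl\{\Bigl|N_b(s,t]-n\int_s^t\mu_b\Bigr|\le B\sqrt{1+n(t-s)}\ \text{ for all $b$ and all }0\le s<t\le T\Bigr\}.
\end{equation}

Throughout, $r\ge1$ is an arbitrary fixed number. The letter $C$ denotes constants that may depend on $r$ and on the fixed parameters of the model. They do not depend on $n$, nor, unless we say so, on $T$, $B$ or $V$. A statement holds \emph{with high probability} (w.h.p.) if it fails with probability at most $Cn^{-r}$. It holds w.h.p.\ \emph{on} an event if the probability that the event occurs and the statement fails is at most $Cn^{-r}$. In the proofs we may therefore take $n$ to be large.

\subsection{Networks of ${\rm GI/GI}/n$ queues}

Let $\cB$ be a set of stations, each serving first come first served with unlimited waiting room. Station $a$ has
\[
n_a=s_an+\beta_a\sqrt n+O(1)
\]
servers, where $s_a>0$ and $\beta_a\in\R$. Its service times are i.i.d., with a distribution function $G_a$ on $(0,\infty)$ of finite mean $m_a$. After service at $a$, a customer moves to station $b$ with probability $P_{ab}$, and leaves with probability $P_{a0}$.

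External arrivals to $a$ are counted by $E_a(nt)$. Here $E_a$ is a renewal process of rate $\alpha_a$, whose inter-renewal times are positive and have a finite exponential moment; we allow $\alpha_a=0$ and $E_a=0$. Writing $\theta_a:=s_a/m_a$, we assume critical loading:
\begin{equation}\label{eq:traffic}
\theta_a=\alpha_a+\sum_{b\in\cB}\theta_bP_{ba},\qquad a\in\cB.
\end{equation}

Let $X_{n,a}(t)$ be the number of customers at $a$, with $X_{n,a}(0)=n_a+x_a\sqrt n+O(1)$. The customers initially in service have i.i.d.\ remaining times with the equilibrium distribution function $F_a(t):=m_a^{-1}\int_0^t(1-G_a)$. All these ingredients are independent.

To describe the limit, write $(G*f)(t):=\int f(t-y)G(dy)$. Given $x\in\R^{\cB}$ and functions $u,v$, define $K$ and $X$ by
\begin{align}
K_a&=\min\Bigl\{x_a^++u_a+\sum_{b\in\cB}P_{ba}\,G_b*K_b,\ \ x_a^-+v_a+G_a*K_a\Bigr\},\label{eq:K}\\
X_a&=x_a+u_a-v_a+\sum_{b\in\cB}P_{ba}\,G_b*K_b-G_a*K_a.\label{eq:X}
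\end{align}
Lemma~\ref{lem:stab} shows that there is a unique bounded solution. The limit is obtained from the Gaussian input
\begin{equation}\label{eq:input}
u_a:=W_a+\sum_{b\in\cB}\zeta_{ba},\qquad v_a:=\sum_{b\in\cB\cup\{0\}}\zeta_{ab},\qquad
\zeta_{ab}:=(\beta_a-x_a^-)P_{ab}F_a+Z^0_{ab}+Z_{ab}.
\end{equation}
Here $W_a$ is a Brownian motion whose variance parameter is $\alpha_a^3$ times the inter-renewal variance of $E_a$. The processes $Z^0_{a\cdot}$ and $Z_{a\cdot}$ are centred Gaussian, and for $s\le t$
\begin{align*}
\E[Z^0_{ab}(s)Z^0_{ab'}(t)]&=s_aP_{ab}F_a(s)\bigl\{\one[b=b']-P_{ab'}F_a(t)\bigr\},\\
\E[Z_{ab}(s)Z_{ab'}(t)]&=\theta_a\int_0^sP_{ab}G_a(s-w)\bigl\{\one[b=b']-P_{ab'}G_a(t-w)\bigr\}\,dw.
\end{align*}
The processes $W_a$, $Z^0_{a\cdot}$, $Z_{a\cdot}$, $a\in\cB$, are mutually independent.

\begin{theorem}\label{thm:queue}
Let $X$ be defined by \eqref{eq:K}--\eqref{eq:input}. For all $n$ and $1\le T\le n$, the network and $X$ can be constructed on one probability space so that, with probability at least $1-Cn^{-r}$,
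\[
\max_{a\in\cB}\ \sup_{0\le t\le T}\bigl|X_{n,a}(t)-n_a-\sqrt n\,X_a(t)\bigr|\le C\,T^4\log^5n.
\]
In particular, the L\'evy--Prokhorov distance between the laws of $\bigl(n^{-1/2}(X_{n,a}-n_a)\bigr)_{a\in\cB}$ and $X$ on $[0,T]$ is at most $CT^4n^{-1/2}\log^5n$, for the uniform metric and hence also for the Skorokhod metric.
\end{theorem}

\begin{remark}
(1) Nothing is required of $G_a$ beyond a finite mean. It may have atoms, be singular, or have infinite variance.

(2) The exponent $1/2$ cannot be improved. The process $X$ is continuous and $X_{n,a}$ is integer valued. So in every coupling, and after every time change, the unscaled error is at least $1/2$ as soon as the range of $\sqrt nX_a$ has length at least $1$. We do not claim that the powers of $T$ and $\log n$ are optimal.
\end{remark}

\begin{remark}
For one station without re-entry, \eqref{eq:K}--\eqref{eq:X} reduce to an equation $X=\zeta+G*X^+$ with $\zeta$ Gaussian. Weak convergence in that case is due to Halfin and Whitt \cite{HW} for exponential service times and to Reed \cite{Re} in general; see also \cite{PR,KR}. We know of no earlier rate of convergence for the process when service times are general, even for one station. For the steady state, which we do not treat, Braverman and Dai \cite{BD} obtained the rate $n^{-1/2}$ for phase-type service with abandonment. Aghajani and Ramanan \cite{AR} proved steady state convergence, without a rate, for smooth service distributions.
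\end{remark}

\subsection{Population processes with general life histories}

Here $T$, $V$ and the $\pi_b$ are fixed, and constants may depend on them. Let
\[
X_n(t):=X_n^0(t)+\sum_{i\ge1}J_i(t-\tau_i),
\]
where events of type $b$ occur with stochastic intensity $n\lambda_b(X_n(t-)/n)$ and receive independent responses with law $\pi_b$. The functions $\lambda_b\colon\R^d\to[0,\infty)$ are bounded and Lipschitz.

The c\`adl\`ag process $X_n^0$ is the contribution of the initial population, and is independent of the randomness that drives the events. We assume that, for some c\`adl\`ag function $\bar x^0$ and some centred c\`adl\`ag Gaussian process $U^0$, there is a coupling in which w.h.p.
\begin{equation}\label{eq:init}
\|X_n^0-n\bar x^0-\sqrt n\,U^0\|\le C\log^6n.
\end{equation}
Define $\bar x$ and the Gaussian process $U$ by the Volterra equations
\begin{align*}
\bar x(t)&=\bar x^0(t)+\sum_b\int_0^t\bar J_b(t-s)\lambda_b(\bar x(s))\,ds,\\
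U(t)&=U^0(t)+Z(t)+\sum_b\int_0^t\bar J_b(t-s)\,\nabla\lambda_b(\bar x(s))^\top U(s)\,ds.
\end{align*}
Here $Z$ is centred Gaussian and independent of $U^0$, with
\begin{equation}\label{eq:covpop}
\E[Z(s)Z(t)^\top]=\sum_b\int_0^T\E_{\pi_b}\bigl[J(s-w)J(t-w)^\top\bigr]\lambda_b(\bar x(w))\,dw.
\end{equation}

\begin{theorem}\label{thm:pop}
Suppose that each $\lambda_b$ is positive and twice continuously differentiable on a neighbourhood of the closure of $\bar x([0,T])$. Then $X_n$ and $U$ can be constructed on one probability space so that, with probability at least $1-Cn^{-r}$,
\[
\|X_n-n\bar x-\sqrt n\,U\|\le C\log^6n.
\]
\end{theorem}

\begin{remark}
If each response is constant on $[0,\infty)$, this is the model of \cite{Ku}, where the error is of order $\log n$. The SIR epidemic with an arbitrary infectious period $I$ corresponds to $J(t)=(-1,\one[t<I])$ for $t\ge0$, and $\lambda(s,i)=\kappa si$ on $[0,1]^2$. If the initial infectives have i.i.d.\ remaining periods, then \eqref{eq:init} follows from \cite{KMT}. Dependent latent and infectious periods, random infectivity profiles and nonlinear Hawkes processes correspond to other choices of $J$. For functional central limit theorems for non-Markovian epidemics, without rates, see Pang and Pardoux \cite{PP}.
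\end{remark}

\subsection{General approximation theorem}

Both applications rest on the following theorem.

\begin{theorem}\label{thm:main}
In the setting of Section~\ref{sec:setup}, let $B\ge\log n$. On an extension of the probability space there is a continuous Gaussian process $Z$ with covariance \eqref{eq:cov}, independent of $\cF_0$, such that
\[
\Prob\Bigl(\cE_B\cap\bigl\{\|Y-\sqrt n\,Z\|>C\,BV\log^4n\bigr\}\Bigr)\le Cn^{-r}.
\]
The constant $C$ depends only on $r$, $d$, $|\cB|$, $\mu_*$ and $\mu^*$.
\end{theorem}

\begin{remark}
(1) The bound is uniform in the laws $\pi_b$, which may depend on $n$. The covariance \eqref{eq:cov} may be degenerate.

(2) Since $Z$ is independent of $\cF_0$, any exogenous input can be placed in $\cF_0$ and approximated separately. The infinite-server queues of \cite{BRZ} are instances in which all the $\tau_i$ are $\cF_0$-measurable.

(3) It is essential that \eqref{eq:EB} controls short intervals. Take $d=T=1$, $J=\pm\one_{[0,\infty)}$ with fair signs, and $\tau_i=i/n$. Stop all events at the first $i\ge n-\sqrt n$ at which the running sum is a multiple of $m:=\lceil n^{1/4}\rceil$. Then $\sup_{t\le1}|N(t)-nt|\le\sqrt n+1$, but $Y(1)\in m\Z$ with probability bounded away from zero. So every coupling has an error of order at least $n^{1/4}$ with probability bounded away from zero.
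\end{remark}

The proof passes from $\sqrt nZ$ to $Y$ one event at a time, through processes that have the true past and a Gaussian future. This is Lindeberg's scheme, as used for martingales by Bolthausen \cite{Bo} and R\"ollin \cite{Ro}. It was used with transport distances by Zhai \cite{Zh}, and for martingales by Fang, Koike and Su \cite{FKS}. Those results concern the final value of a sum. For whole paths, Stein's method \cite{Ba,BRZ,BCDM,CKD} has so far given rates slower than $n^{-1/2}$ by a power of $n$ in the uniform Wasserstein and L\'evy--Prokhorov distances.

Three further ingredients are needed here.
\begin{enumerate}
\item Each replacement is realized by a coupling that moves the path mainly near the times at which the response varies. The displacements at a fixed time then have a polylogarithmic sum. The underlying transport inequality is a coordinatewise form of bounds of Peyre \cite{Pe} and Ledoux \cite{Le}.
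\item The Gaussian future has to smooth the current response, however degenerate its covariance. We show that it does so at every dyadic scale, by a log-determinant argument of the kind used by Lai and Wei \cite{LW} in stochastic regression.
\item The numbers of events are random, so conditional variances do not match. We subtract each excess from the covariance of the Gaussian future, and then release its component at scale $2^k$ slowly, over a period of about $2^k/n$. This is a multiscale analogue of the corrector in the perturbed test function method.
\end{enumerate}

Section~\ref{sec:method} develops the method and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:queue} and~\ref{thm:pop} are proved in Sections~\ref{sec:queue} and~\ref{sec:pop}. Section~\ref{sec:aux} states the results that we quote and proves a discretization lemma.

\section{Lindeberg's method for point process integrals}\label{sec:method}

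By scaling, take $V=1/2$. Put
\[
M:=nT,\qquad L:=\lceil\log_2M\rceil\asymp\log n,\qquad p:=(r+2)\log n.
\]
We call $((j-1)/n,j/n]$ the $j$th \emph{cell}, and set $\bar n_{j,b}:=n\int_{(j-1)/n}^{j/n}\mu_b\in[\mu_*,\mu^*]$. In this section a \emph{vector} is a function from $\{1,\dots,M\}$ to $\R^d$, regarded as a column in $\R^{dM}$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\sym A:=(A+A^\top)/2$.

For a positive definite matrix $S$, let $|g|_S:=(g^\top S^{-1}g)^{1/2}$. We use the following elementary facts.
\begin{itemize}
\item The norm $|g|_S$ does not increase if $S$ is increased, or if the same coordinates are deleted from $g$ and $S$.
\item If $S=\sum_kA_kA_k^\top$ and $g=\sum_kA_kf_k$, then $|g|_S^2\le\sum_k|f_k|^2$.
\item $\pm\sym(gg'^\top)\preceq|g|_S|g'|_S\,S$.
\end{itemize}

For $J$ with law $\pi_b$, put $\tilde J:=J-\bar J_b$ and define
\[
h_j(t):=\tilde J\bigl((t-j)/n\bigr),\qquad \Gamma_j:=\E[h_jh_j^\top].
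\]
The type $b$ is suppressed in the notation where possible. Note that $h_j=0$ for $j>M$.

Let $\rho_k$ be the law of a sum of $2L$ independent uniform variables on $\{0,\dots,2^k-1\}$. For $\sigma\ge1$, define a smoothing vector
\[
\Xi:=\sigma\sum_{k=0}^L2^{k/2}\rho_k*\xi_k,
\]
where the $\xi_k(t)$, $t\in\Z$, are independent standard normal in $\R^d$. Call its covariance matrix $\Sigma_\Xi$. The term $k=0$ shows that $\Sigma_\Xi\succeq\Id$. Since $\rho_k\le2^{-k}$, each coordinate of $\Xi$ has variance at most $\sigma^2(L+1)$. Finally, let
\[
\Sigma_j:=\Sigma_\Xi+\sum_b\sum_{l\ge j}\bar n_{l,b}\Gamma_{l,b},\qquad \eta:=2L/\sigma.
\]

The first lemma splits a response into scales. The piece at scale $2^k$ is localized in time, and is small relative to the Gaussian future.

\begin{lemma}\label{lem:scales}
For each type there are centred random vectors $h_{j,k}$ and random variables $\chi_k$, $0\le k\le L$, all functions of $J$, such that $h_j=\sum_kh_{j,k}$, $h_{M+1,k}=0$, and the following hold.
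\begin{enumerate}
\item[(a)] For each $t$, $\ \sum_j|h_{j,k}(t)|\le2L2^k$ and $\sum_j|h_{j,k}(t)-h_{j+1,k}(t)|\le2$.
\item[(b)] For each $j$ and each set $\mathcal K$ of scales, $\bigl|\sum_{k\in\mathcal K}h_{j,k}\bigr|_{\Sigma_\Xi}\le\eta$.
\item[(c)] For each $j$, $\ \sum_{l\ge k}|h_{j,l}|_{\Sigma_j}\le\chi_k$. Moreover $\E\chi_k^2\le CL2^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta(u):=\tilde J(u/n)-\tilde J((u-1)/n)$ for $0\le u<M$, and $\vartheta(u):=0$ otherwise. Then $\sum_u|\vartheta(u)|\le1$. With $H$ binomial with parameters $2L$ and $1/2$, put
\[
f_k(u):=\Prob(0\le u<2^kH)\quad(k<L),\qquad f_L:=\one_{[0,M)},\qquad g_k:=\rho_k*f_k.
\]
The law $\rho_{k+1}$ is the convolution of $\rho_k$ with the law of $2^kH$. So for $k<L$, $g_k$ is the distribution function of $\rho_k$ minus that of $\rho_{k+1}$. On $[0,M)$, $g_L$ is the distribution function of $\rho_L$. Hence $\sum_kg_k=1$ on $[0,M)$, and the vectors
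\[
h_{j,k}(t):=(g_k*\vartheta)(t-j)
\]
add up to $h_j$.

We have $0\le f_k\le1$ and $\sum_uf_k(u)\le2L2^k$, and $f_k$ has total variation at most $2$. This gives (a). It also gives $\sum_u|f_k*\vartheta(u)|^2\le2L2^k$. Since $g_k*\vartheta=\rho_k*(f_k*\vartheta)$, the squared norm in (b) is at most $(L+1)2L/\sigma^2\le\eta^2$.

For (c), fix $k$. We have $h_{l,k}=\sum_{s\ge0}\{g_k(s)-g_k(s-1)\}h_{l+s}$. By Young's convolution inequality, for every vector $\varphi$,
\[
\sum_{l\ge j}\E(\varphi^\top h_{l,k})^2\le4\sum_{l\ge j}\E(\varphi^\top h_l)^2.
\]
It follows that
\begin{equation}\label{eq:dom}
\Id+\sum_{l\ge j}\E[h_{l,k}h_{l,k}^\top]\preceq C\Sigma_j.
\end{equation}

The function $\phi:=g_k*\vartheta$ on $\Z$ is supported in $[0,M')$, where $M':=10LM$. For $m\ge1$, restrict all functions to $\{0,\dots,m-1\}$ and define
\[
\Phi_m:=\Id+\sum_{l\ge0}\E\bigl[\phi(\cdot-l)\phi(\cdot-l)^\top\bigr],\qquad \psi_m:=|\phi|_{\Phi_m}.
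\]
Then $\psi_m$ is nondecreasing in $m$. On the coordinates $j,\dots,M$, the left side of \eqref{eq:dom} is a translate of $\Phi_{M+1-j}$; on the earlier coordinates it is the identity. Therefore
\begin{equation}\label{eq:psi}
|h_{j,k}|_{\Sigma_j}\le C\psi_{M+1-j}\le C\psi_M .
\end{equation}

Removing the term $l=0$ from $\Phi_m$ leaves the block diagonal matrix $\Id_d\oplus\Phi_{m-1}$. Applying $1-x\le-\log x$ to eigenvalues gives
\[
\E\psi_m^2=\operatorname{tr}\bigl\{\Id-\Phi_m^{-1}(\Id_d\oplus\Phi_{m-1})\bigr\}\le\log\det\Phi_m-\log\det\Phi_{m-1}.
\]
Summing over $M'<m\le2M'$, we obtain $M'\,\E\psi_M^2\le\log\det\Phi_{2M'}$.

Now regard $\phi$ as a function on $\Z/3M'\Z$, and let $\Phi$ be the identity plus the sum of $\E[\phi(\cdot-l)\phi(\cdot-l)^\top]$ over all cyclic shifts $l$. Then $\Phi_{2M'}$ is dominated by a principal submatrix of $\Phi$. As $\Phi\succeq\Id$, it follows that $\det\Phi_{2M'}\le\det\Phi$. The Fourier transform splits $\Phi$ into $3M'$ blocks $\Id_d+\E[\hat\phi(\omega)\hat\phi(\omega)^*]$, indexed by equally spaced $\omega\in(-\pi,\pi]$, and
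\[
|\hat\phi(\omega)|\le|\hat f_k(\omega)|\,|\hat\rho_k(\omega)|\le4LM\min\Bigl\{1,\Bigl(\frac{\pi}{2^k|\omega|}\Bigr)^{2L}\Bigr\}.
\]
At most $CM'2^{-k}$ frequencies satisfy $|\omega|\le\pi e2^{-k}$, and each contributes at most $CL$ to $\log\det\Phi$. Every other frequency contributes at most $(4LM)^2e^{-4L}\le C2^{-k}$. Hence $\E\psi_M^2\le CL2^{-k}$.

Define $\chi_k$ as the sum, over the scales $l\ge k$, of the corresponding right sides of \eqref{eq:psi}. Minkowski's inequality then gives (c).
\end{proof}

The next lemma replaces one response by a Gaussian vector with the same covariance.

\begin{lemma}\label{lem:swap}
Suppose that $p\eta^2\le1/16$ and $S\succeq\frac12\Sigma_j$. Let $W\sim\cN(0,S)$ be independent of $h_j$. Then $W+h_j$ can be coupled to $W'\sim\cN(0,S+\Gamma_j)$ so that, for every $t$,
\[
\|W(t)+h_j(t)-W'(t)\|_p\le a_j(t):=Cp\sum_k\E\bigl[|h_{j,k}(t)|\,(\chi_k^2+\E\chi_k^2)\bigr].
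\]
Moreover $\sum_ja_j(t)\le CL^4$.
\end{lemma}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:scales}(a) and (c). For the first, write $h=h_j$. Let $h'$ be a copy of $h$ and let $\zeta\sim\cN(0,\Gamma_j)$, with $W,h,h',\zeta$ independent. Let $\gamma$, $\nu_0$ and $\nu_1$ be the laws of $W$, $W+\zeta$ and $W+h$.

For fixed $z$, the density of $W+z$ with respect to $\gamma$ is $e_z(w):=\exp(z^\top S^{-1}w-|z|_S^2/2)$. Both $h$ and $\zeta$ are centred, and $\E|\zeta|_S^2=\E|h|_S^2\le2\eta^2$. Jensen's inequality therefore gives
\begin{equation}\label{eq:lower}
\nu_0\ge\gamma/2,\qquad \nu_1\ge\gamma/2.
\end{equation}

Let $f$ be smooth with compact support. Expand $\E f(W+sh)$ to third order in $s$, and $\E f(W+\sqrt s\,\zeta)$ to second order, using the heat equation for the latter. The terms involving $f$ and $D^2f$ cancel, leaving
\begin{equation}\label{eq:taylor}
\begin{split}
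\int f\,d(\nu_1-\nu_0)={}&\frac12\int_0^1(1-s)^2\,\E D^3f(W+sh)[h,h,h]\,ds\\
&-\frac14\int_0^1(1-s)\,\E D^4f(W+\sqrt s\,\zeta)[h,h,h',h']\,ds.
\end{split}
\end{equation}

For fixed vectors $z,w_0,\dots,w_m$ with $m\le3$, integration by parts gives
\[
\E D^{m+1}f(W+z)[w_0,w_1,\dots,w_m]=\E\bigl\{Df(W)[w_0]\,\Theta(W)\bigr\}.
\]
Here $\Theta(W)$ is $e_z(W)$ times the Hermite polynomial of degree $m$ in the variables $w_i^\top S^{-1}(W-z)$, $1\le i\le m$. Since $\|e_z(W)\|_{2p}\le e^{p|z|_S^2}$, H\"older's inequality and Gaussian moment bounds give
\begin{equation}\label{eq:Theta}
\|\Theta(W)\|_p\le Ce^{p|z|_S^2}(\sqrt p+|z|_S)^m\prod_{i=1}^m|w_i|_S\le Cp^{m/2}e^{2p|z|_S^2}\prod_{i=1}^m|w_i|_S.
\end{equation}
For the shifts in \eqref{eq:taylor}, we have $e^{2p|h|_S^2}\le2$ and $\E e^{2p|\zeta|_S^2}\le(1-8p\eta^2)^{-1/2}\le2$.

Expand every argument of the multilinear forms in \eqref{eq:taylor} into scales. Group the terms by the least scale $k$ that occurs, and by the first argument in which it occurs. Take that argument as $w_0$, so that $w_0$ is $h_{j,k}$ or $h'_{j,k}$. Each remaining argument is then the sum of the pieces of $h$, or of $h'$, over the scales $l\ge k$ or $l>k$. Its $S$-norm is at most $\sqrt2\min(\chi_k,\eta)$, or $\sqrt2\min(\chi_k',\eta)$.In the third order term, bound both remaining arguments using $\chi_k$. In the fourth order term, bound the argument from the same copy as $w_0$ using $\eta\le p^{-1/2}$, and the other two using the $\chi_k$ of the other copy. Averaging the fields $w_0\Theta$ over $s,h,h',\zeta$ yields a vector field $v$ on $\R^{dM}$, not depending on $f$, such that
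\[
\int f\,d(\nu_1-\nu_0)=\int Df[v]\,d\gamma,\qquad \|v(W)(t)\|_p\le a_j(t)/2.
\]
The inequality follows from \eqref{eq:Theta} and Minkowski's inequality, and fixes the constant in $a_j$.

The measures $\nu_s:=(1-s)\nu_0+s\nu_1$ thus solve the continuity equation with velocity $v_s:=v\,d\gamma/d\nu_s$. By \eqref{eq:lower}, the component of $v_s$ at $t$ has $L^p(\nu_s)$ norm at most $a_j(t)$. The superposition principle (Section~\ref{sec:aux}) provides a random curve $(H_s)$ with $H_s\sim\nu_s$ and $H_1-H_0=\int_0^1v_s(H_s)\,ds$. By Minkowski's inequality, $(H_1,H_0)$ is the required coupling.
\end{proof}

We also need to change a covariance matrix while moving the vector only in chosen directions.

\begin{lemma}\label{lem:cov}
Let $S_0,S_1\succeq S_*\succ0$. Suppose that $S_1-S_0=\sym A$, where $A=\sum_l\E[v_lw_l^\top]$ for finitely many pairs of random vectors. Then $W_0\sim\cN(0,S_0)$ and $W_1\sim\cN(0,S_1)$ can be coupled so that, for every $t$,
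\[
\|W_1(t)-W_0(t)\|_p\le C\sqrt p\,\sum_l\E\bigl[|v_l(t)|\,|w_l|_{S_*}\bigr].
\]
\end{lemma}

\begin{proof}
Put $S_s:=(1-s)S_0+sS_1$, and solve $\dot W_s=\frac12AS_s^{-1}W_s$ starting from $W_0$. The covariance of $W_s$ and the matrix $S_s$ satisfy the same linear differential equation with the same initial value, so $W_s\sim\cN(0,S_s)$. For fixed $w$, the variable $w^\top S_s^{-1}W_s$ is normal with standard deviation $|w|_{S_s}\le|w|_{S_*}$. Now integrate over $s$ and use Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: making the counts regular.}
On $\cE_B$, each cell contains at most $|\cB|(\mu^*+2B)$ events. Give each cell $\lceil|\cB|(\mu^*+2B)\rceil\le CB$ \emph{slots}, and fill them in order with the events of that cell, leaving the remaining slots empty.

Abandon the true events at the end of the first cell in which the slots overflow, or by the end of which the inequality in \eqref{eq:EB} has failed for some union of consecutive cells. In each later cell $j$, use instead $\lfloor n\int_0^{j/n}\mu_b\rfloor-\lfloor n\int_0^{(j-1)/n}\mu_b\rfloor$ events of type $b$, with fresh independent responses.

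By \eqref{eq:adapt}, it is known before each slot whether it is occupied, and by which type $b$; the response then has conditional law $\pi_b$. The resulting numbers $n_{j,b}$ of events always satisfy
\begin{equation}\label{eq:reg}
\Bigl|\sum_{j\in I}(n_{j,b}-\bar n_{j,b})\Bigr|\le CB\sqrt{|I|}\qquad\text{for every interval of indices }I.
\end{equation}
Let $y$ be the sum, over the occupied slots, of the vectors $h_j$ given by their cells and responses. On $\cE_B$ nothing has been modified.

\emph{Step 2: the intermediate processes.}
Put
\[
\tilde h_{j,k}:=h_{j,k}+2\sum_{l>k}h_{j,l},\qquad \Gamma_{j,k}:=\sym\E[h_{j,k}\tilde h_{j,k}^\top],
\]
so that $\sum_k\Gamma_{j,k}=\Gamma_j$. We run through the slots in order, keeping counters $R_{k,b}$ that start at $0$.
\begin{itemize}
\item At an event of type $b$, every $R_{k,b}$ increases by $1$.
\item At the end of cell $j$, every $R_{k,b}$ is replaced by $(1-2^{-k})(R_{k,b}-\bar n_{j,b})$, and $j$ is replaced by $j+1$.
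\end{itemize}
Summation by parts and \eqref{eq:reg} show that, at all stages,
\begin{equation}\label{eq:R}
|R_{k,b}|\le CB+CB\sum_{u\ge1}2^{-k}(1-2^{-k})^u\sqrt u\le CB2^{k/2}.
\end{equation}
While the current cell is $j$, define
\[
S:=\Sigma_j-\sum_b\sum_kR_{k,b}\Gamma_{j,k,b}.
\]
By \eqref{eq:R} and Lemma~\ref{lem:scales}(b) and (c),
\[
\pm(S-\Sigma_j)\preceq C\sum_b\sum_kB2^{k/2}\,\eta\,\E\chi_{k,b}\;\Sigma_j\preceq CBL^{3/2}\eta\,\Sigma_j.
\]
Also $\Sigma_j-\Sigma_{j+1}\preceq C\eta^2\Sigma_\Xi$. Choose $\sigma:=C_1BL^{5/2}$, with $C_1$ so large that $p\eta^2\le1/16$ and, at all stages,
\begin{equation}\label{eq:S}
S\succeq\tfrac12\Sigma_j,\qquad \Sigma_{j+1}\succeq\tfrac12\Sigma_j.
\end{equation}

At each stage, let $x$ be the part of the sum $y$ accumulated so far. Let $H$ be a vector whose conditional law, given the past, is $\cN(x,S)$. At the first stage, $H\sim\cN(0,\Sigma_1)$, independently of $\cF_0$. At the last stage $S=\Sigma_\Xi$, so that $H$ is $y$ plus an independent copy of $\Xi$.

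\emph{Step 3: coupling consecutive stages.}
Condition on the past. An empty slot changes nothing. An occupied slot in cell $j$ changes $(x,S)$ into $(x+h_j,S-\Gamma_j)$. By \eqref{eq:S}, Lemma~\ref{lem:swap} applies with covariance $S-\Gamma_j$. It couples the vectors $H$ before and after the slot with a displacement at $t$ whose $L^p$ norm is at most $\sum_ba_{j,b}(t)$. These deterministic bounds, summed over all slots, amount to at most $CBL^4$.

At the end of cell $j$, the vector $x$ is unchanged. With $R'_{k,b}:=R_{k,b}-\bar n_{j,b}$, the matrix $S$ increases by
\[
\sum_{b,k}R'_{k,b}\bigl\{\Gamma_{j,k,b}-(1-2^{-k})\Gamma_{j+1,k,b}\bigr\}.
\]
Each matrix in braces is the symmetric part of
\[
\E\Bigl[2^{-k}h_{j+1,k}\,\tilde h_{j+1,k}^\top+(h_{j,k}-h_{j+1,k})\,\tilde h_{j,k}^\top+(\tilde h_{j,k}-\tilde h_{j+1,k})\,h_{j+1,k}^\top\Bigr].
\]
By \eqref{eq:S}, Lemma~\ref{lem:cov} applies with $S_*=\frac14\Sigma_j$. In each of the three products, the right factor has $S_*$-norm at most $4\chi_k$. By Lemma~\ref{lem:scales}(a), the absolute values at $t$ of the left factors have a sum over $j$ of at most $CL$. Using \eqref{eq:R}, we obtain deterministic bounds on the displacements at $t$ whose sum over all cells is at most
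\[
C\sqrt p\,\sum_b\sum_kB2^{k/2}\,L\,\E\chi_{k,b}\le CBL^3.
\]

\emph{Step 4: conclusion.}
The matrix $S$ takes finitely many values, and each conditional coupling is a translate by $x$ of one that depends only on the stage, on $S$ and on the type. So the couplings are measurable functions of the past.

Let $\mathcal A$ be the random element generating $\cF_0$. Integrating over the rest of the past gives, for each pair of consecutive stages, a law for $(\mathcal A,H_{\rm before},H_{\rm after})$. These laws have consistent marginals. The gluing lemma therefore yields a joint law for $\mathcal A$ and all the vectors $H$, under which
\[
\|H_{\rm last}(t)-H_{\rm first}(t)\|_p\le CBL^4\qquad\text{for every }t.
\]
Since $Me^{-p}\le n^{-r}$, Markov's inequality shows that w.h.p.\ $\max_t|H_{\rm last}(t)-H_{\rm first}(t)|\le CBL^4$.

Let $(Z,z)$ be the Gaussian pair in Lemma~\ref{lem:disc}(iii), for which $z\sim\cN(0,\Sigma_1-\Sigma_\Xi)$. By two more applications of the gluing lemma, we can arrange on an extension of the original space that
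\[
H_{\rm last}=y+\Xi',\qquad H_{\rm first}=z+\Xi'',
\]
where $\Xi'$ and $\Xi''$ are copies of $\Xi$, and $(Z,z,\Xi'')$ is independent of $\mathcal A$. W.h.p., all coordinates of $\Xi'$ and $\Xi''$ are at most $C\sigma L\le CBL^4$ in absolute value. Hence w.h.p.\ $\max_t|y(t)-z(t)|\le CBL^4$. Parts (i) and (iii) of Lemma~\ref{lem:disc} complete the proof.
\end{proof}

\section{Networks of ${\rm GI/GI}/n$ queues: Proof of Theorem~\ref{thm:queue}}\label{sec:queue}

Let $G^*:=\max_aG_a$. This is a distribution function on $(0,\infty)$, and $G_a*e\le G^**e$ for every nondecreasing $e\ge0$. By \eqref{eq:traffic},
\begin{equation}\label{eq:sub}
\sum_{b\in\cB}\theta_bP_{ba}\le\theta_a.
\end{equation}
We first record the stability of \eqref{eq:K}.

\begin{lemma}\label{lem:stab}
For bounded measurable $u,v$, equation \eqref{eq:K} has a unique bounded solution on $[0,T]$. The solutions for two sets of data satisfy
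\[
\|K-K'\|\le CT\bigl(|x-x'|+\|u-u'\|+\|v-v'\|\bigr).
\]
Also, for $h>0$,
\[
\|K-K(\cdot-h)\|\le CT\bigl(\|u-u(\cdot-h)\|+\|v-v(\cdot-h)\|\bigr).
\]
\end{lemma}

\begin{proof}
Suppose that $|K_b-K'_b|\le\theta_be$ for all $b$, with $e$ nondecreasing. Let $\delta$ be the sum of the differences in the data. By \eqref{eq:sub}, the right sides of \eqref{eq:K} differ by at most $\delta+\theta_aG^**e$. The renewal function of $G^*$ at $T$ is at most $CT$, so Picard iteration converges, and the same iteration gives uniqueness and the first bound.

Because $\min(x_a^+,x_a^-)=0$, equation \eqref{eq:K} also holds at negative times. So $K(\cdot-h)$ is the solution for the data $x$, $u(\cdot-h)$, $v(\cdot-h)$, which gives the second bound.
\end{proof}

In particular, the limit $X$ is continuous.

\begin{proof}[Proof of Theorem~\ref{thm:queue}]
\emph{Step 1: the exogenous input.}
Let $n_a^0:=\min(X_{n,a}(0),n_a)$. Let $S^0_{ab}(t)$ count the customers initially in service at $a$ who have finished by time $t$ and have destination $b$. For such a customer with remaining time $y$, the variable $\sum_{b'<b}P_{ab'}+P_{ab}F_a(y)$ is uniform on $[0,1]$, for any fixed ordering of the destinations. So each $S^0_{ab}(t)$ is an increment of a uniform empirical process.

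By the classical strong approximations quoted in Section~\ref{sec:aux}, we can construct $W_a$ and $Z^0_{ab}$ so that w.h.p., for all $t\le T$,
\begin{equation}\label{eq:exo}
\bigl|E_a(nt)-\alpha_ant-\sqrt n\,W_a(t)\bigr|+\bigl|S^0_{ab}(t)-n_a^0P_{ab}F_a(t)-\sqrt n\,Z^0_{ab}(t)\bigr|\le C\log n.
\end{equation}
Here we have used $\sqrt{n^0_a}=\sqrt{s_an}+O(1)$. Since $F_a$ is Lipschitz, \eqref{eq:gaussmod} applies to $W_a$ and $Z^0_{ab}$. In particular, w.h.p.\ the processes $E_a(n\,\cdot)$ and $S^0_{ab}$ have at most $C\log n$ points in any subinterval of $[0,T]$ of length $2/n$. Let all the processes in \eqref{eq:exo} generate $\cF_0$.

\emph{Step 2: the dynamics.}
The events are the service starts in $(0,T]$, in chronological order, with ties broken by a fixed rule. The type of an event is its station. A customer starting at $a$, with service time $y$ and destination $b$, has the response $\one[y\le\cdot\,]$ in the coordinate $(a,b)$, and zero in the others. Given $\cF_0$ and the earlier responses, the time and station of the next service start are determined. So \eqref{eq:adapt} holds with $V=1$. With $\mu_a\equiv\theta_a$, the covariance \eqref{eq:cov} is that of $(Z_{ab})$.

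By \eqref{eq:Y}, the number of completions at $a$ with destination $b$ is
\[
S_{ab}=S^0_{ab}+P_{ab}\,G_a*N_a+Y_{ab}.
\]
The total arrivals to and departures from $a$ are $A_a:=E_a(n\,\cdot)+\sum_{b\in\cB}S_{ba}$ and $D_a:=\sum_{b\in\cB\cup\{0\}}S_{ab}$. Put $x_{n,a}:=X_{n,a}(0)-n_a$. The number in service is $n_a^0+N_a-D_a=\min(X_{n,a},n_a)$, and so
\begin{equation}\label{eq:min}
X_{n,a}-n_a=x_{n,a}+A_a-D_a,\qquad N_a=\min\{x_{n,a}^++A_a,\ x_{n,a}^-+D_a\}.
\end{equation}

Now $\theta_a\int_0^tG_a=\theta_at-s_aF_a(t)$. Together with \eqref{eq:traffic}, this shows that $K_{n,a}(t):=N_a(t)-n\theta_at$ and $X_{n,a}-n_a$ solve \eqref{eq:K}--\eqref{eq:X} exactly, with data $x_n$ and
\begin{equation}\label{eq:data}
\begin{gathered}
u_{n,a}(t):=E_a(nt)-\alpha_ant+\sum_{b\in\cB}\zeta_{n,ba}(t),\qquad v_{n,a}:=\sum_{b\in\cB\cup\{0\}}\zeta_{n,ab},\\
\zeta_{n,ab}:=S^0_{ab}-ns_aP_{ab}F_a+Y_{ab}.
\end{gathered}
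\end{equation}

\emph{Step 3: w.h.p., no cell contains more than $CT^2\log n$ events.}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with distribution function $G^*$. Since
\[
\Prob(\xi_1+\dots+\xi_g\le T+1)\le e^{T+1}(\E e^{-\xi_1})^g,
\]
we can choose $g\le CT$ for which this probability is at most $1/(4e)$. Put $\epsilon:=1/(2gn)$ and $h_l:=1/n+2l\epsilon$, so that $h_g=2/n$. Define
\[
\kappa_l(t):=\max_a\ \sup_{s\le t}\ N_a(s-h_l,s]/\theta_a,\qquad t\in\R,\quad 0\le l\le g.
\]
These functions are finite and nondecreasing, and they vanish for $t\le0$. As only starts in $(0,T]$ are counted, $\kappa_g\le2\kappa_0(T)$ everywhere.

For an interval $I$, the increment of $S_{ab}-S^0_{ab}$ over $I$ is a sum of indicators whose conditional means add up to $P_{ab}\int N_a(I-y)G_a(dy)$. By \eqref{eq:chernoff} with $\delta=1/g$, w.h.p.
\[
(S_{ab}-S^0_{ab})(I)\le(1+1/g)P_{ab}\int N_a(I-y)\,G_a(dy)+Cg\log n
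\]
for all $I\subset[0,T]$ with endpoints in $\epsilon\Z$.

By \eqref{eq:min}, the increment of $N_a$ over an interval is at most the larger of those of $A_a$ and $D_a$. Moreover $(s-h_l,s]\cap(0,T]$ can be covered by an interval with endpoints in $\epsilon\Z$ that lies in $(s+\epsilon-h_{l+1},s+\epsilon]\cap(0,T]$. Using \eqref{eq:sub} and Step~1, we find that w.h.p., for all $t$ and all $l<g$,
\[
\kappa_l(t)\le Cg\log n+(1+1/g)\int\kappa_{l+1}(t+\epsilon-y)\,G^*(dy).
\]
Iterating $g$ times gives
\[
\kappa_0(T)\le Cg^2\log n+e\cdot\frac1{4e}\cdot2\kappa_0(T).
\]
Hence $\kappa_0(T)\le CT^2\log n$.

\emph{Step 4: conclusion.}
Combine Step~3 with Lemma~\ref{lem:disc}(ii), \eqref{eq:exo} and \eqref{eq:gaussmod}. W.h.p., every increment of $u_n$ and $v_n$ over an interval of length $h$ is then at most $CT^2\log n\,\sqrt{1+nh}$. Here we also use $|n_a^0-ns_a|\le C\sqrt n$ and $F_a(t+h)-F_a(t)\le C\sqrt h$.

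The second bound of Lemma~\ref{lem:stab}, applied to $K_n$, now shows that $\cE_B$ holds w.h.p.\ with $B=CT^3\log n$. Theorem~\ref{thm:main} provides $Z$, independent of $\cF_0$, such that w.h.p.\ $\|Y-\sqrt nZ\|\le CT^3\log^5n$.

By \eqref{eq:exo}, the data $x_n$ and \eqref{eq:data} are therefore within $CT^3\log^5n$ of $\sqrt n$ times the data $x$ and \eqref{eq:input}. The system \eqref{eq:K}--\eqref{eq:X} is positively homogeneous, so the first bound of Lemma~\ref{lem:stab} gives the coupling inequality of the theorem. The L\'evy--Prokhorov bound follows on taking $r=1$.
\end{proof}

\section{Population processes: Proof of Theorem~\ref{thm:pop}}\label{sec:pop}

Realize the events as $N_b(t)=\Pi_b(\Lambda_b(t))$, where the $\Pi_b$ are independent unit rate Poisson processes and
\[
\Lambda_b(t):=n\int_0^t\lambda_b(X_n(s)/n)\,ds\le Cnt.
\]
Let $\xi_i$ be the gap in $\Pi_{b_i}$ that follows the point corresponding to the $i$th event. Let $\cF_0$ be generated by $X_n^0$, $U^0$ and the first point of each $\Pi_b$, and reveal $(J_i,\xi_i)$ at the $i$th event. Then $(\tau_i,b_i)$ is $\cF_{i-1}$-measurable.

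Take $a:=C\log n$ so large that w.h.p.\ every gap beginning in $[0,\Lambda_b(T)]$ is at most $a$. Poisson tail bounds also give, w.h.p.,
\begin{equation}\label{eq:poisson}
|N_b(s,t]-\Lambda_b(t)+\Lambda_b(s)|\le C\log n\,\sqrt{1+n(t-s)},\qquad 0\le s<t\le T.
\end{equation}

Let $\xi_i':=\xi_i$ if $\xi_i\le a$, and $\xi_i':=a+2\cdot\one[\xi_i>a+\log2]$ otherwise. By lack of memory, $\xi'_i$ has mean $1$ and variance $1$. We apply the general theory to the responses
\[
J_i':=J_i-\xi_i'\bar J_{b_i},
\]
and write $Y$ for the corresponding process \eqref{eq:Y}. These responses are centred, have variation at most $C\log n$, and satisfy $\E[J'(s)J'(t)^\top]=\E[J(s)J(t)^\top]$. So with $\mu_b:=\lambda_b(\bar x)$, the covariance \eqref{eq:cov} is \eqref{eq:covpop}.

When all gaps are at most $a$, we have $\xi_i'=\xi_i$, and
\[
\Bigl|N_b(t)-\Lambda_b(t)-\sum_{i:\,\tau_i\le t,\ b_i=b}(1-\xi_i)\Bigr|\le a,\qquad t\le T.
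\]
Integrating this against $d\bar J_b$ shows that w.h.p., uniformly in $t\le T$,
\begin{equation}\label{eq:popeq}
X_n(t)=X_n^0(t)+Y(t)+n\sum_b\int_0^t\bar J_b(t-s)\lambda_b(X_n(s)/n)\,ds+O(\log n).
\end{equation}

By \eqref{eq:poisson}, w.h.p.\ there are at most $Cn$ events in all, and at most $C\log n$ in each cell. Each term of $Y(t)$ has conditional variance at most $C$ and size at most $C\log n$. Freedman's inequality at the times $j/n$, and Lemma~\ref{lem:disc}(ii) between them, give $\|Y\|\le C\sqrt{n\log n}$ w.h.p. Also $\|U^0\|\le C\sqrt{\log n}$ w.h.p., by Gaussian concentration. Hence \eqref{eq:init}, \eqref{eq:popeq} and Gronwall's inequality imply that w.h.p.
\begin{equation}\label{eq:apriori}
\|X_n-n\bar x\|\le C\sqrt{n\log n}.
\end{equation}

Together, \eqref{eq:poisson} and \eqref{eq:apriori} show that $\cE_B$ holds w.h.p.\ with $B=C\log n$. Theorem~\ref{thm:main} then provides $Z$, independent of $U^0$, such that w.h.p.\ $\|Y-\sqrt nZ\|\le C\log^6n$.

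Finally, by \eqref{eq:apriori} and Taylor's theorem, w.h.p.
\[
n\lambda_b(X_n/n)=n\lambda_b(\bar x)+\nabla\lambda_b(\bar x)^\top(X_n-n\bar x)+O(\log n).
\]
Substituting in \eqref{eq:popeq}, we see that $\Delta:=X_n-n\bar x-\sqrt nU$ satisfies $|\Delta(t)|\le C\log^6n+C\int_0^t|\Delta(s)|\,ds$. Gronwall's inequality finishes the proof.\qed

\section{Auxiliary results}\label{sec:aux}

We have used the following known results.

\medskip\noindent\emph{Superposition principle} \cite[Theorem~8.2.1]{AGS}. Let $(\nu_s)_{0\le s\le1}$ be a weakly continuous curve of probability measures on a Euclidean space. Suppose that $\partial_s\nu_s+\operatorname{div}(v_s\nu_s)=0$ in distributions, and that $\int_0^1\int|v_s|^p\,d\nu_s\,ds<\infty$ for some $p>1$. Then there is a random absolutely continuous curve $H$ with $H_s\sim\nu_s$ for all $s$, and $\dot H_s=v_s(H_s)$ for almost all $s$.

\medskip\noindent\emph{Classical strong approximations.} Let $\hat F_m$ be the empirical distribution function of $m\ge2$ independent uniform variables. By \cite{KMT}, there is a coupling to a Brownian bridge $W^{\rm br}$ such that, for $z>0$,
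\[
\Prob\Bigl(\sup_{0\le t\le1}|m(\hat F_m(t)-t)-\sqrt m\,W^{\rm br}(t)|>C\log m+z\Bigr)\le Ce^{-z/C}.
\]
By \cite{CHS}, the same bound holds for $\sup_{t\le m}|E(t)-\alpha t-W(t)|$. Here $E$ is a renewal process of rate $\alpha$ whose inter-renewal times have variance $\varsigma^2$ and a finite exponential moment, and $W$ is a suitable Brownian motion with variance parameter $\alpha^3\varsigma^2$.

\medskip\noindent\emph{Martingale inequalities.} Freedman's inequality \cite{Fr} states that a martingale with increments bounded by $c$ has probability at most $2e^{-z}$ of exceeding $\sqrt{2wz}+cz$ in absolute value while its predictable variation is at most $w$. If $0\le\eta_i\le1$ are adapted and $0<\delta\le1$, then
\begin{equation}\label{eq:chernoff}
\Prob\Bigl(\sum_i\eta_i>(1+\delta)\sum_i\E[\eta_i\mid\cF_{i-1}]+z/\delta\Bigr)\le e^{-z}.
\end{equation}
This holds because the exponentials of the partial sums of $\delta\eta_i-\delta(1+\delta)\E[\eta_i\mid\cF_{i-1}]$ form a supermartingale.

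\medskip\noindent\emph{Gaussian increments.} A centred Gaussian process on $[0,T]$ with $\E|Z(t)-Z(s)|^2\le c^2|t-s|$ has a continuous version. W.h.p., this version satisfies
\begin{equation}\label{eq:gaussmod}
\sqrt n\,|Z(t)-Z(s)|\le Cc\sqrt{\log n}\,\sqrt{1+n|t-s|}\qquad\text{for all }s,t\le T.
\end{equation}
This follows from a union bound at the times $j/n$, and the inequalities of Dudley and Borell within cells.

\medskip
It remains to justify the passage to discrete time. In the setting of Section~\ref{sec:setup}, write $\tilde J_i:=J_i-\bar J_{b_i}$ and $j_i:=\lceil n\tau_i\rceil$, and put
\[
y(m):=\sum_i\tilde J_i\bigl((m-j_i)/n\bigr),\qquad 0\le m\le nT.
\]
On $\cE_B$, this is the vector $y$ of Section~\ref{sec:method}.

\begin{lemma}\label{lem:disc}
Let $B_0\ge\log n$. On the event that no cell contains more than $B_0$ events, w.h.p.
\begin{enumerate}
\item[(i)] $\sup_{t\le T}|Y(t)-y(\lceil nt\rceil)|\le CVB_0$;
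\item[(ii)] $|Y(t)-Y(s)|\le CVB_0\sqrt{1+n|t-s|}$ for all $s,t\le T$.
\end{enumerate}
Furthermore:
\begin{enumerate}
\item[(iii)] There are a continuous Gaussian process $Z$ with covariance \eqref{eq:cov}, and a centred Gaussian vector $z$ with covariance $\sum_{j,b}\bar n_{j,b}\Gamma_{j,b}$, such that w.h.p.
\[
\sup_{0<t\le T}|\sqrt nZ(t)-z(\lceil nt\rceil)|\le CV\sqrt{\log n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lceil nt\rceil=m$, the $i$th terms of $Y(t)$ and $y(m)$ differ by at most the variation of $\tilde J_i$ over $((m-j_i-1)/n,(m-j_i+1)/n]$. These variations are at most $2V$. On the stated event, their conditional means add up to at most $CVB_0$. So (i) follows from \eqref{eq:chernoff} and a union bound over $m$.

The difference $y(m)-y(m')$ is a sum of martingale differences bounded by $2V$. On the stated event, its predictable variation is at most $CB_0V^2|m-m'|$. Freedman's inequality and (i) give (ii).

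For (iii), let $\mathcal W_b$ be independent Gaussian white noises with intensities $\mu_b(s)\,ds\,\pi_b(dJ)$. Define
\[
Z(t):=\sum_b\int\tilde J(t-s)\,\mathcal W_b(ds,dJ),\qquad
z(m):=\sqrt n\sum_b\int\tilde J\Bigl(\frac{m-\lceil ns\rceil}{n}\Bigr)\,\mathcal W_b(ds,dJ).
\]
These have the required covariances. The bound on the variation of $\tilde J$ gives
\[
\E|Z(t)-Z(t')|^2\le CV^2|t-t'|,\qquad \E|\sqrt nZ(m/n)-z(m)|^2\le CV^2.
\]
Now apply \eqref{eq:gaussmod} and a union bound over $m$.
\end{proof}

\end{document}
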